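\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}

\title[Symmetric square values and reciprocity]{Symmetric square values of
quadratic polynomials via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Jim\'enez and Xarles proved that a non-square quadratic polynomial
with integer coefficients can take square values at $N$ consecutive integers,
placed symmetrically about its axis, only for $N\le 6$ and $N=8$, and that each
of these lengths occurs infinitely often. We give a short proof that can be
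checked by hand. It takes place over $\bQ$, and it replaces covering collections
and elliptic Chabauty by quadratic reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\bZ[t]$ have degree two, and suppose that it is non-square, that is, not
the square of a polynomial. This note is about runs of consecutive integers at
which $f$ takes square values. How long can such a run be, if it is centred on
the axis of symmetry of $f$?

Allison \cite{All1,All2} constructed infinitely many symmetric runs of length
eight. Bremner \cite{Bre} proved that there are none of length seven, and
conjectured that there are none of length ten. Gonz\'alez-Jim\'enez and Xarles
\cite{GX1} settled the conjecture, and so completed the following result.

\begin{thm}\label{Mthm}
For $N\ge1$, let $\cB_N$ be the set of non-square quadratic polynomials
$f\in\bZ[t]$ for which there is an $r\in\bZ$ such that
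$f(r),f(r+1),\dots,f(r+N-1)$ are squares and $f(r)=f(r+N-1)$. Then $\cB_N$ is
infinite if $N\le6$ or $N=8$, and it is empty if $N=7$ or $N\ge9$.
\end{thm}

The infinite sets remain infinite if we identify polynomials that differ by a
translation of the variable and a square constant factor, and we will prove the
theorem in this form.

The difficult case is $N=10$. It amounts to finding the rational points of a
curve of genus $5$ whose Jacobian is isogenous to a product of five elliptic
curves of positive rank. In \cite{GX1} this is done by passing to twists of a
covering of genus $17$, computing the ranks of two elliptic quotients over
$\bQ(\sqrt6)$, and applying the elliptic Chabauty method at $11$ and $13$.
Gonz\'alez-Jim\'enez \cite[\S3.1]{GJ} later treated the same curve by elliptic
Chabauty over $\bQ(\sqrt{10})$, and general versions of the method are in
\cite{GX3} and \cite{Sto}. Both determinations of the rational points rely on
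computer algebra.

Our proof for $N=10$ uses only the elliptic curve over $\bQ$ that is already
needed for $N=8$. Runs of length eight come from the odd multiples $nP$ of one
point, and such a run extends to length ten exactly when $5x(nP)-21$ is a square.
The degenerate solutions are $n=\pm1,\pm3$, and these represent all the odd
classes modulo $8$. For every other odd $n$ we find a prime modulo which
$5x(nP)-21$ is a quadratic non-residue.

The idea of choosing the modulus according to the power of $2$ that divides
$n-n_0$, where $n_0$ is a known solution, is the one used by Alfred \cite{Alf}
and Cohn \cite{Cohn} to find the squares among the Lucas and Fibonacci numbers.
We carry it over to an elliptic curve. Primes at which a multiple of a point
becomes $2$-torsion were used for another purpose by Cornelissen and Zahidi
\cite[\S2]{CZ}. The reduction to odd multiples is a standard descent; the same
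step, on a different curve, precedes the Mordell--Weil sieve in
\cite[\S6]{GX2}. For $N=7$ and $N=8$ we follow the approach of Bremner and
Allison, and we include the short descents so that no tables are needed.

\section{Translation to Elliptic Curves}\label{sec2}

If $N\ge2$, the equality $f(r)=f(r+N-1)$ says that the midpoint of the run lies
on the axis of $f$. Removing both ends of a run therefore gives
\begin{equation}\label{nested}
\cB_{N+2}\subseteq\cB_N\qquad(N\ge1),
\end{equation}
and it is enough to study $N=5,7,8,10$. After an integer translation we may
assume that the midpoint is $-1/2$ if $N$ is even, and $0$ if $N$ is odd.

Let first $f\in\cB_8$. Then $f(t)=a(t^2+t)+c$ with $a\ne0$, and
$f(0),\dots,f(3)$ are squares. The square $c=f(0)$ is not zero, since otherwise
$f(2)/f(1)=3$. Putting $\xi=6+36a/c$, we find
\begin{equation}\label{even}
\frac{f(1)}c=\frac{\xi+12}{18},\quad
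\frac{f(2)}c=\frac{\xi}{6},\quad
\frac{f(3)}c=\frac{\xi-3}{3},\quad
\frac{f(4)}c=\frac{5\xi-21}{9}.
\end{equation}
The discriminant $a(a-4c)$ vanishes exactly for $\xi=6$ and $\xi=150$. These
values give the degenerate polynomials $c$ and $c(2t+1)^2$. The first three
expressions in \eqref{even} lead to the elliptic curve
$$
E\,:\,y^2=x(x-3)(x+12).
$$
The two degenerate values both occur on it, since it contains the points
$$
P=(6,18),\qquad 2P=(4,-8),\qquad 3P=(150,-1890).
$$

Let now $f\in\cB_7$. Then $f(t)=at^2+c$ with $a\neq0$, and $f(0),\dots,f(3)$ are
squares. Again $c\ne0$, since otherwise $f=f(1)t^2$ would be a square. Putting
$\eta=36+36a/c$, we find
\begin{equation}\label{odd}
\frac{f(1)}c=\frac{\eta}{36},\qquad
\frac{f(2)}c=\frac{\eta-27}{9},\qquad
\frac{f(3)}c=\frac{\eta-32}{4},
\end{equation}
which leads to the elliptic curve
$$
E'\,:\,y^2=x(x-27)(x-32).
$$

\section{Two Descent and Odd Multiples}\label{sec3}

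We recall some textbook facts about a curve $F:y^2=(x-e_1)(x-e_2)(x-e_3)$, where
the $e_i$ are distinct integers (see \cite[Chapters II--IV]{ST} and
\cite[VII.2--3 and X.1]{Sil}).

\begin{itemize}
\item The group $F(\bQ)$ is finitely generated. If its rank is $\rho$, then
$F(\bQ)/2F(\bQ)$ has order $2^{\rho+2}$.
\item For $\{i,j,k\}=\{1,2,3\}$ there is a homomorphism
$\delta_i:F(\bQ)\to\bQ^*/(\bQ^*)^2$ sending $(x,y)$ to $x-e_i$ if $x\ne e_i$, and
$(e_i,0)$ to $(e_i-e_j)(e_i-e_k)$. Its values are represented by squarefree
divisors, of either sign, of $(e_i-e_j)(e_i-e_k)$. The kernel of
$\delta=(\delta_1,\delta_2,\delta_3)$ is $2F(\bQ)$.
\item Torsion points other than $O$ have integer coordinates. For any prime $q$,
the points whose $x$-coordinate is not $q$-integral form, with $O$, a subgroup.
Hence a point that has an integral multiple is itself integral.
\item If $q\nmid2\prod_{i<j}(e_i-e_j)$, then reduction $F(\bQ)\to F(\bF_q)$ is a
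homomorphism, and it is injective on torsion. For $E$ and $E'$ this applies to
all primes $q>5$.
\end{itemize}

We take $(e_1,e_2,e_3)=(0,3,-12)$ for $E$, and $(0,27,32)$ for $E'$.

\begin{lem}\label{rank}
The rank of $E(\bQ)$ is at most $1$, and the rank of $E'(\bQ)$ is $0$.
\end{lem}

\begin{proof}
We claim that $\ker\delta_1=\ker\delta$ on both curves. Let $Q=(x,y)$ lie in
$\ker\delta_1$. It is not of order $2$, because none of $-36,3,-12,864,27,32$ is
a square. So $x$ is a non-zero square, and $\delta_2(Q)=\delta_3(Q)$ is
represented by a squarefree integer $d$. On $E$ we have $d\mid15$, and $d>0$
because $x+12>0$. On $E'$ we have $d\mid\gcd(135,160)=5$. In both cases $e_2$ is
three times a square, so
$$
d=u^2-3v^2\qquad\mbox{for some }u,v\in\bQ.
$$
As $3$ is not a square modulo $5$, the right side has even $5$-adic valuation,
so $5\nmid d$. The values $d=-1$ and $d=3$ would give $u^2+1=3v^2$ and
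$u^2=3(v^2+1)$. Both are impossible, since a non-zero sum of two squares has even
$3$-adic valuation. Hence $d=1$, as claimed.

Thus $2^{\rho+2}$ is the order of the image of $\delta_1$. On $E$ this image is
contained in $\{\pm1,\pm2,\pm3,\pm6\}$. On $E'$, where $x\ge0$ at every affine
real point, it is contained in $\{1,2,3,6\}$.
\end{proof}

\begin{lem}\label{doubles}
The point $P$ has infinite order, and $2E(\bQ)$ is generated by $2P$. Moreover,
$2E'(\bQ)=\{O,(36,\pm36)\}$.
\end{lem}

\begin{proof}
At an integral point of $2E(\bQ)$, both $x$ and $x-3$ are squares of integers,
so $x=4$. Hence $\pm2P$ are the only integral points of $2E(\bQ)$. They have
infinite order, since $x(4P)=169/16$. So $2E(\bQ)$ is torsion-free, and it is
infinite cyclic by Lemma \ref{rank}. A generator has the integral multiple $2P$.
It is therefore integral, and equal to $\pm2P$.

The equation of $E'$ can be written as $y^2=(x-36)^3+(7x-216)^2$, so $(36,36)$
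is a flex and has order $3$. The order of the finite group $E'(\bQ)$ is thus a
multiple of $12$, and it is at most $\#E'(\bF_7)\le 2\cdot7+1$. Hence
$E'(\bQ)\cong(\bZ/2\bZ)^2\oplus\bZ/3\bZ$, and the result follows.
\end{proof}

\begin{cor}\label{dictionary}
Let $\xi,\eta\in\bQ$.
\begin{enumerate}
\item[(i)] The numbers $\xi/6$, $(\xi-3)/3$ and $(\xi+12)/18$ are all squares if
and only if $\xi=x(nP)$ for some odd integer $n$.
\item[(ii)] If $\eta$, $\eta-27$ and $\eta-32$ are all squares, then $\eta=36$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Suppose that the three numbers are squares. Then $\xi\ge3$, and $\xi\ne3$
because $1/2$ is not a square. Since $6\cdot3\cdot18=18^2$, there is a point
$Q\in E(\bQ)$ with $x(Q)=\xi$, and $\delta(Q)=(6,3,18)=\delta(P)$. So
$Q\in P+2E(\bQ)$, which is the set of odd multiples of $P$. Conversely, if $n$ is
odd, then $nP$ has infinite order and $\delta(nP)=(6,3,18)$.

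(ii) Here $\eta>32$, because $32$ is not a square. So $\eta$ is the
$x$-coordinate of a point of $\ker\delta=2E'(\bQ)$.
\end{proof}

\section{A Quadratic Reciprocity Argument}\label{sec4}

In this section we determine the odd integers $n$ for which $5x(nP)-21$ is a
square. We will use the points $T=(0,0)$ and $T'=(-12,0)$ of order two on $E$.
Translation by them is given by
\begin{equation}\label{transl}
x(Q+T)=-\frac{36}{x(Q)},\qquad x(Q+T')=-12+\frac{180}{x(Q)+12}.
\end{equation}
Duplication is given by $x(2Q)=\varphi(x(Q))$, where
\begin{equation}\label{dupl}
\varphi(x)=\frac{(x^2+36)^2}{4x(x-3)(x+12)}
=-12+\frac{(x^2+24x-36)^2}{4x(x-3)(x+12)}.
\end{equation}
For $j\ge2$ write $x_j=x(2^jP)=X_j/Z_j$ in lowest terms, so that
$x_2=\varphi(4)=169/16$ and $x_{j+1}=\varphi(x_j)$. Our moduli will be the
integers
$$
A_j=X_j^2+36Z_j^2,\qquad B_j=X_j^2+24X_jZ_j-36Z_j^2 .
$$

\begin{lem}\label{moduli}
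Let $j\ge2$. Then $A_j$ and $B_j$ are positive and prime to $30$, and
$A_j\equiv7Z_j^2\pmod{15}$. The point $2^{j+1}P$ is congruent to $T$ modulo every
prime factor of $A_j$, and to $T'$ modulo every prime factor of $B_j$.
\end{lem}

\begin{proof}
Since $2^jP\in2E(\bQ)$, the number $x_j-3$ is a square. So $x_j\ge3$, and $A_j$
and $B_j$ are positive. If $v_2(x)<0$, then $v_2(\varphi(x))=v_2(x)-2$. Hence
every $Z_j$ is even, and $X_j$, $A_j$, $B_j$ are odd. At $x=4$ the denominator in
\eqref{dupl} is prime to $15$, and $\varphi(4)\equiv4\pmod{15}$. By induction,
$Z_j$ is prime to $15$ and $x_j\equiv4\pmod{15}$. This gives $A_j\equiv7Z_j^2$
and $B_j\equiv Z_j^2\pmod{15}$, and proves the first assertion.

Let $q$ be a prime factor of $A_j$ (resp.\ $B_j$). Then $q>5$ and $q\nmid Z_j$,
and $x_j$ is a root modulo $q$ of $x^2+36$ (resp.\ $x^2+24x-36$). At $x=0,3,-12$
these polynomials take the values $\pm36,45,\pm180$, which are prime to $q$. So
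the denominator in \eqref{dupl} does not vanish modulo $q$ at $x_j$, and
$x_{j+1}\equiv0$ (resp.\ $x_{j+1}\equiv-12$) modulo $q$.
\end{proof}

\begin{lem}\label{symbols}
Let $j\ge2$.
\begin{enumerate}
\item[(a)] If $j$ is even, $-51$ is a quadratic non-residue modulo some prime
factor of $A_j$.
\item[(b)] If $j$ is odd, $-31$ is a quadratic non-residue modulo some prime
factor of $B_j$.
\item[(c)] For every $j$, $-555$ is a quadratic non-residue modulo some prime
factor of $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $D=51=3\cdot17$, $D=31$ and $D=555=15\cdot37$ are congruent to $3$
modulo $4$. So reciprocity for the Jacobi symbol gives $\js{-D}{M}=\js{M}{D}$ for
every odd $M>0$. It is therefore enough to find, in each case, a positive divisor
$M$ of $A_j$ or $B_j$ with $\js MD=-1$.

Starting from $x_2=169/16$, and using
$$
\varphi(4)=\tfrac{169}{16},\quad \varphi(1)=-\tfrac{37^2}{104},\quad
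\varphi(-3)=\tfrac{25}{8},\quad \varphi(7)=\tfrac{85^2}{2128},\quad
\varphi(-1)=\tfrac{37^2}{176},
$$
we obtain the following reductions of $x_j$, where $\infty$ means that the prime
divides $Z_j$:
$$
\begin{array}{c|rrrrc}
j&2&3&4&5&\cdots\\ \hline
x_j \bmod 17&1&4&1&4&\cdots\\
x_j \bmod 31&-3&7&-3&7&\cdots\\
x_j \bmod 37&-1&0&\infty&\infty&\cdots
\end{array}
$$
Each entry determines the next one. So the first two rows have period two, and
the last row is constant from $j=4$ on.

(a) For even $j$ we have $A_j\equiv37Z_j^2\equiv3Z_j^2\pmod{17}$, while
$A_j\equiv Z_j^2\pmod3$. Hence $\js{A_j}{51}=\js3{17}=-1$.

(b) For odd $j$ we have $B_j\equiv181Z_j^2\equiv-(6Z_j)^2\pmod{31}$. Hence
$\js{B_j}{31}=\js{-1}{31}=-1$.

(c) For $j\ge3$, exactly one of $X_j$ and $Z_j$ is divisible by $37$. So
$A_j=X_j^2+(6Z_j)^2$ is a non-zero square modulo $37$, and
$\js{A_j}{555}=\js7{15}=-1$. For $j=2$ we have $A_2=37777=37\cdot1021$, and
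$\js{1021}{555}=\js1{15}\js{22}{37}=-1$.
\end{proof}

\begin{prop}\label{key}
If $n$ is odd and $5x(nP)-21$ is a rational square, then $n=\pm1$ or $n=\pm3$.
\end{prop}

\begin{proof}
As $x(-nP)=x(nP)$, we may change the sign of $n$ and assume that
$n\equiv n_0\pmod8$ with $n_0\in\{1,3\}$. Suppose that $n\ne n_0$, and write
$$
n=n_0+2^{j+1}m,\qquad j\ge2,\quad m\mbox{ odd}.
$$
In each of the three cases of the table below, let $q$ be a prime given by the
corresponding part of Lemma \ref{symbols}. By Lemma \ref{moduli} we have $q>5$,
and $2^{j+1}P$ reduces modulo $q$ to $T$ in cases (a) and (c), and to $T'$ in
case (b). Since $m$ is odd, $2^{j+1}mP$ has the same reduction. So $nP$ is
congruent modulo $q$ to the point $R$ in the table, whose $x$-coordinate comes
from \eqref{transl}.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{cl|c|c|c|c}
&\mbox{case}&q\mbox{ divides}&R&x(R)&5x(R)-21\\ \hline
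\mbox{(a)}&n_0=1,\ j\mbox{ even}&A_j&P+T&-6&-51\\
\mbox{(b)}&n_0=1,\ j\mbox{ odd}&B_j&P+T'&-2&-31\\
\mbox{(c)}&n_0=3&A_j&3P+T&-6/25&-555/5^2
\end{array}
$$
Since $x(R)$ is $q$-integral, so is $x(nP)$, and $5x(nP)-21$ is congruent modulo
$q$ to the entry in the last column. By the choice of $q$, that entry is a
quadratic non-residue. This contradicts the hypothesis, so $n=n_0$.
\end{proof}

\begin{rem}
For $n=5$ we have $x(5P)=16854/73^2$, which gives $f(t)=-420(t^2+t)+73^2$, with
values $73^2,67^2,53^2,17^2$ at $t=0,1,2,3$. Here $-5=3-2^3$, so we are in case
(c) with $j=2$ and $q=1021$. Indeed
$x(5P)+6/25=444\cdot1021/(5\cdot73)^2$.
\end{rem}

\section{Proof of Theorem \ref{Mthm}}

By \eqref{nested}, it suffices to show that $\cB_{10}$ and $\cB_7$ are empty, and
that $\cB_8$ and $\cB_5$ are infinite. We use the normal forms of Section
\ref{sec2}. The ratio $a/c$ of the normal form does not change when $f$ is
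translated or multiplied by a constant, so for $N=8$ and $N=5$ we will exhibit
infinitely many ratios.

Suppose that $f\in\cB_{10}$. Then all four numbers in \eqref{even} are squares.
By Corollary \ref{dictionary}(i) we have $\xi=x(nP)$ with $n$ odd, and
Proposition \ref{key} gives $\xi=6$ or $\xi=150$. So $f=c$ or $f=c(2t+1)^2$,
where $c$ is a square. Neither belongs to $\cB_{10}$.

Suppose that $f\in\cB_7$. By \eqref{odd} and Corollary \ref{dictionary}(ii) we
have $\eta=36$. So $a=0$, a contradiction.

For $N=8$, take an odd $n\ge5$ and put $\xi=x(nP)$. Choose a non-zero square
$c\in\bZ$ such that $a=c(\xi-6)/36$ is an integer, and let $f(t)=a(t^2+t)+c$. By
\eqref{even} and Corollary \ref{dictionary}(i), the integers $f(i)=f(-1-i)$ are
squares for $i=0,1,2,3$. As $P$ has infinite order, the numbers $\xi$ obtained in
this way are pairwise distinct and different from $6$ and $150$. Hence
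$f\in\cB_8$, and infinitely many ratios $a/c$ occur.

For $N=5$, take an integer $s\ge4$ and let
$$
f(t)=(s^2-1)(s^2-9)\,t^2+16s^2 .
$$
This quadratic has non-zero discriminant, and
$$
f(0)=(4s)^2,\qquad f(\pm1)=(s^2+3)^2,\qquad f(\pm2)=(2s^2-6)^2 .
$$
So $f\in\cB_5$, and the ratio $a/c$ tends to infinity with $s$. This completes
the proof. \qed

\end{document}
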